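\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cut}{\textsc{Cut}}

\title{Dynamic Geometric Independent Set without Quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the results of Bhore, Cardinal, Iacono and Koumoutsos on maintaining large independent sets of intervals, squares and hypercubes under insertions and deletions.

For intervals, we run the greedy algorithm again and again, a few steps per update, and let it overwrite the current solution. This gives a $(1+\eps)$-approximation in $O(\eps^{-1}\log n)$ worst-case update time.

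For axis-aligned squares, we cut along a random line that has a square on each side, and recurse. Repeating this computation from time to time gives an expected $137$-approximation in $O(\log^4 n)$ amortized update time. The algorithm uses no quadtree, no grid and no floor function, and its only geometric data structure is a range tree. With a deterministic choice of cuts, the same recursion gives an $O(4^d)$-approximation for $d$-dimensional hypercubes.
\end{abstract}

\section{Introduction}

An independent set in a collection $S$ of geometric objects is a subcollection whose members are pairwise disjoint. We write $\alpha(S)$ for the largest size of such a set. This paper is about keeping an independent set of size close to $\alpha(S)$ while $S$ changes.

\paragraph{Geometric Independent Set.}
For intervals, one finds an optimal solution by repeatedly taking the available interval that ends first~\cite{KT}. For axis-aligned squares the problem is \textsf{NP}-hard~\cite{FPT}, and polynomial-time approximation schemes are known~\cite{Chan03,EJS}.

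\paragraph{Dynamic Independent Set.}
The set $S$ is initially empty, and each \emph{update} inserts or deletes one object. The algorithm stores an independent set $I\subseteq S$ and reports every change to it. It is a $c$-approximation if $|I|\ge\alpha(S)/c$ after every update. It is an \emph{expected} $c$-approximation if, for every fixed sequence of updates, $\E|I|\ge\alpha(S)/c$ after every update. We denote by $n$ the largest size that $S$ reaches, which need not be known in advance. All objects are closed and axis-aligned, and have positive side length.

\paragraph{Previous Work.}
Henzinger, Neumann and Wiese~\cite{HNW} gave algorithms whose update time depends on the range of the coordinates. Bhore, Cardinal, Iacono and Koumoutsos~\cite{BCIK} removed this dependence and proved three results:
\begin{itemize}
\item for intervals, a $(1+\eps)$-approximation in $O(\eps^{-2}\log n)$ worst-case time;
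\item for squares, an expected $4128$-approximation in $O(\log^5 n)$ amortized time;
\item for hypercubes, an expected $O(4^d)$-approximation in $O(2^d\log^{2d+1}n)$ amortized time.
\end{itemize}
Their interval algorithm is a local search. For squares, they decompose a random quadtree into monotone paths, keep an interval structure on each path, and split and merge these structures with the help of link-cut trees and a marked range tree.

Both proofs have since been simplified. Compton, Mitrovi\'c and Rubinfeld~\cite{CMR} reach $O(\eps^{-1}\log n)$ time for intervals. They partition the line into blocks with optimum $\Theta(1/\eps)$, which they re-solve, split and merge. For squares, the simplest proof we know of is that of Bhore and Chan~\cite{BC}, who give simpler and faster algorithms for both hypercubes and disks.\footnote{We have not seen the full text of~\cite{BC}. Our account of it rests on its abstract and on the survey in~\cite{BCHR}, and we claim no improvement on its bounds.} That work still relies on dynamic compressed quadtrees. As de Berg, Conradi, van der Hoog and Rotenberg~\cite{BCHR} point out, these are delicate for real-valued input: \cite{BCIK} assumes the floor function, and \cite{BC} leaves the construction of compressed cells unspecified.

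\subsection{Our Results}

We reprove all three results of~\cite{BCIK}, with the same or better bounds. The proofs assume only balanced search trees and range trees.

\begin{theorem}\label{thm:intervals}
For every $\eps\in(0,1]$, a $(1+\eps)$-approximate independent set of intervals can be maintained deterministically in $O(\eps^{-1}\log n)$ worst-case time per update. Endpoints are accessed only through comparisons, and each update makes $O(1/\eps)$ changes to the solution.
\end{theorem}

The time bound is that of~\cite{CMR}. The algorithm is different, and has no blocks to maintain.

\begin{theorem}\label{thm:squares}
An expected $137$-approximate independent set of squares can be maintained in $O(\log^4 n)$ amortized time per update.
\end{theorem}

The proof (Sections~\ref{sec:static}--\ref{sec:rebuild}) consists of a two-case recursion, a geometric series and periodic rebuilding. It uses neither a quadtree nor Theorem~\ref{thm:intervals}. The algorithm needs only arithmetic, comparisons and uniform random numbers in $[0,1]$. It gives an expected constant-factor approximation in every fixed dimension. To obtain the dependence on $d$ stated in~\cite{BCIK}, we change only the rule that chooses the cuts.

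\begin{theorem}\label{thm:cubes}
An $(18\cdot4^d+1)$-approximate independent set of hypercubes in $\R^d$ can be maintained deterministically in $O(2^d\log^{2d}n)$ amortized time per update.
\end{theorem}

For this last theorem we follow~\cite{BCIK} in allowing floors, logarithms and powers, and in counting an operation on a $2d$-dimensional range tree as $O(\log^{2d}n)$.

\subsection{Other Related Work}

\paragraph{Rebuilding.}
Recomputing a solution after a number of updates proportional to its size is folklore. It is mentioned for intervals in~\cite{CMR}. Cardinal, Iacono and Koumoutsos~\cite{CIK} formalize it for geometric independent set and give a general deamortization scheme. Our Lemma~\ref{lem:rebuild} is their amortized reduction, adapted to a guarantee that holds only in expectation. Spreading a recomputation over many updates goes back to global rebuilding~\cite{Overmars}.

\paragraph{Cutting.}
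Abed et al.~\cite{Abed} use a random hierarchical grid to show that guillotine cuts can separate a constant fraction of any family of disjoint squares. Recursively cutting the longest side of a bounding box is familiar from fair split trees~\cite{CK}, and cutting a bounding box at random from random cut trees~\cite{GMRS}. We cut a different box, which is essentially the \emph{location domain} that Sharir and Welzl~\cite{SW} use for piercing rectangles. The ternary grids of Section~\ref{sec:cubes} are a variant of those that Bhore, N\"ollenburg, T\'oth and Wulms~\cite{BNTW} use for disks.

\section{Outline of the Approach}

\paragraph{Intervals.}
The textbook proof that the greedy algorithm is optimal turns any solution into the greedy one, by exchanging one interval at a time from left to right. We execute this proof as an algorithm, and start over whenever it reaches the right end. An exchange never makes the solution smaller. With $O(1/\eps)$ exchanges per update, only about $\eps|I|$ updates arrive during two passes, and each of them costs us at most one interval.

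\paragraph{Squares.}
It suffices to compute an approximate solution of size $k$ with $O(k)$ range queries, because the next $k/2$ updates can pay for it. To do so, consider the vertical lines that have an entire square on each side. Their positions form an interval, which we call a \emph{gap}, and the same holds for horizontal lines. If both gaps are empty, the squares have a common point and we output one of them. Otherwise we cut the wider gap at random, discard the squares we hit, and recurse.

Both sides of a cut contribute to the output, so there are only $k-1$ cuts. This bounds the running time, and it also bounds the loss. A cut hits only $O(1)$ disjoint squares that are large compared to the gap, so an optimal solution loses $O(k)$ squares in this way. A square that is small compared to the gap is unlikely to be hit, and these probabilities form a geometric series.

\section{Dynamic Independent Set of Intervals}\label{sec:intervals}

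\subsection{Algorithm and Data Structures}

Let $\ell(s)$ and $r(s)$ be the endpoints of an interval $s$. We store $S$ and $I$ in balanced search trees keyed by left endpoints. Each node also records an interval with the smallest right endpoint in its subtree. We keep a \emph{cursor} $x$, initially $-\infty$, and say that $s$ is \emph{ahead} if $\ell(s)>x$. The following \emph{step} takes $O(\log n)$ time.
\begin{enumerate}
\item If no interval of $S$ is ahead, set $x\gets-\infty$. This ends the current \emph{pass}.
\item Otherwise, \emph{pick} an interval $t\in S$ with the smallest right endpoint among those ahead. Remove from $I$ its leftmost interval that is ahead, if it has one. Add $t$ to $I$ and set $x\gets r(t)$.
\end{enumerate}
To process an update, we apply it to $S$, remove the interval from $I$ if it is a deleted member of $I$, and then perform $K=\lceil2/\eps\rceil+3$ steps. At initialization we perform one step on the empty set, so that there is always a completed pass.

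\subsection{Correctness}

\begin{lemma}\label{lem:exchange}
The set $I$ is always independent, and no step decreases $|I|$.
\end{lemma}

\begin{proof}
We also maintain the invariant that every interval of $I$ is ahead or has its right endpoint at most $x$. Updates and resets of the cursor preserve both properties. Suppose that a step picks $t$. The intervals of $I$ that are not ahead end before $\ell(t)$. If some are ahead, the leftmost one, $a$, is removed. We have $r(t)\le r(a)$ by the choice of $t$, so all the others start after $r(t)$. Hence $t$ is disjoint from every remaining interval, and the invariant holds for the cursor $r(t)$. One interval was added and at most one was removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
An update takes $O(K\log n)$ time and makes at most $2K+1$ changes to $I$. For the approximation ratio, let $S$ and $I$ be the sets just after an update has been processed. Consider the period from the start of the last completed pass until now. Let it contain $p$ insertions and $q$ deletions, and put $u=p+q$.

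The intervals picked in a pass stay in $I$ until that pass ends, unless they are deleted. By Lemma~\ref{lem:exchange}, only deletions decrease $|I|$. So the last completed pass and the current pass have each made at most $|I|+q$ picks.

A maximum independent set of $S$ contains $m\ge\alpha(S)-p$ intervals that were present throughout the period. Call them $s_1,\dots,s_m$ from left to right. By induction on $i$, the interval $s_i$ is ahead at the $i$th step of the completed pass, so this step makes a pick and leaves $x\le r(s_i)$. Thus $m\le|I|+q$, which gives
\[
\alpha(S)\le|I|+u .
\]
Each update in the period was followed by $K$ steps, and all steps in the period but one were picks. Hence $Ku\le2(|I|+q)+1$. If $u\ge1$, this implies $(K-3)u\le2|I|$. So in every case $u\le\eps|I|$.
\end{proof}

\section{Static Squares: Cutting the Gaps}\label{sec:static}

It costs nothing to work in $\R^d$, and the reader may think of $d=2$. We write a cube as $s=\prod_i[\ell_i(s),r_i(s)]$ and denote its side length by $|s|$.

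\subsection{The Recursion}

For a nonempty set $T$ of cubes and an axis $i$, let
\[
x_i=\min_{s\in T}r_i(s),\qquad y_i=\max_{s\in T}\ell_i(s),\qquad w_i=\max\{0,\,y_i-x_i\},\qquad w=\max_i w_i .
\]
The \emph{gap} on axis $i$ is the open interval $(x_i,y_i)$, which is empty when $w_i=0$. The \emph{core} of $T$ is the box $\prod_i[x_i,x_i+w_i]$. A \emph{cut} is a hyperplane $\{\xi:\xi_i=z\}$ with $z$ in the gap on axis $i$.

\begin{observation}\label{obs:gap}
\textup{(a)} Every cube of $T$ meets the core. \textup{(b)} Every cut has a cube of $T$ strictly on each side. \textup{(c)} The gaps of a nonempty subset of $T$ are contained in those of $T$.
\end{observation}

\begin{proof}
For (a), each $s\in T$ has $r_i(s)\ge x_i$ and $\ell_i(s)\le y_i\le x_i+w_i$. For (b), take the cubes that attain $x_i$ and $y_i$. For (c), removing cubes cannot decrease $x_i$ or increase $y_i$.
\end{proof}

The procedure $\Cut(R)$ takes an open box $R$ and considers the set $T$ of cubes of $S$ contained in $R$. If $S$ is nonempty, we call it with $R=\R^d$.
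\begin{enumerate}
\item If $w=0$, output one cube of $T$.
\item Otherwise, choose a cut and recurse on the two open boxes into which it divides $R$.
\end{enumerate}
By (b), both recursive calls have nonempty sets smaller than $T$. So the recursion is a finite binary tree, with $k$ leaves and $k-1$ cuts, where $k$ is the size of the output. The leaves have disjoint boxes, so the output is independent.

Each cube of $S$ descends the tree until it reaches a leaf or meets the cut of its current node. In the latter case we say that it is \emph{lost} at that node. At a leaf the core is a single point, which by (a) lies in every cube of $T$. Therefore every independent set $J\subseteq S$ satisfies
\begin{equation}\label{eq:lost}
|J|\le k+(\text{number of lost cubes of }J).
\end{equation}

\subsection{Random Cuts}

We cut a widest gap, at a position $z$ chosen uniformly from its middle half $[x_i+w/4,\,y_i-w/4]$.

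\begin{lemma}\label{lem:random}
With this rule, $\alpha(S)\le2\bigl((16d+1)^{d-1}+1\bigr)\,\E[k]$. For squares, $\alpha(S)\le68\,\E[k]$.
\end{lemma}

\begin{proof}
Fix a maximum independent set $J$ and let $M=16d$. Call a cube $s$ \emph{large} at a node if $|s|\ge w/M$ there, and \emph{small} otherwise.

\emph{Large cubes.} Consider a node whose cut is on axis $i$, and a large cube lost there. On each axis $j\ne i$, its projection has length at least $w/M$ and meets $[x_j,x_j+w]$, by Observation~\ref{obs:gap}(a). So the projection contains one of the $M+1$ points that divide this interval into $M$ equal parts. Hence $(M+1)^{d-1}$ points of the cut pierce all large cubes lost at the node. In total, at most $(M+1)^{d-1}(k-1)$ cubes of $J$ are lost while large.

\emph{Small cubes.} Fix $s\in J$ and follow it down the tree. At each internal node it visits, conditioned on all earlier choices, it is lost with probability at most $2|s|/w$. A cut on axis $i$ reduces $w_i$ to at most $3/4$ of its value in both children, and gaps never grow. So the values of $w$ at successive cuts on one axis decrease by a factor of at least $4/3$ each time, and they exceed $M|s|$ as long as $s$ is small. Whatever path $s$ takes, the conditional probabilities at the nodes where it is small therefore sum to at most
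\[
d\cdot\frac2M\sum_{m\ge0}\Bigl(\frac34\Bigr)^m=\frac{8d}{M}=\frac12 .
\]
The probability that $s$ is lost while small is the expectation of this sum, so it is at most $1/2$.

Taking expectations in~\eqref{eq:lost} gives $|J|\le\E[k]+(M+1)^{d-1}\E[k]+|J|/2$.
\end{proof}

\section{Dynamization}

\subsection{Search Structure}

We use standard dynamic range trees, with minima and maxima stored at the nodes of the last level.

\begin{fact}[\cite{Bentley,WL}]\label{fact:range}
A set of at most $n$ points in $\R^D$ can be maintained under insertions and deletions in $O(\log^D n)$ amortized time, so that the following query takes $O(\log^D n)$ time: given an axis-parallel box, find for each coordinate a point in the box that minimizes it and one that maximizes it.
\end{fact}

Store each cube $s$ as the point $(\ell_1(s),r_1(s),\dots,\ell_d(s),r_d(s))\in\R^{2d}$. Being contained in $R$ is an orthogonal range condition on this point, so one query returns all the $x_i$ and $y_i$ together with a cube of $T$. The recursion has $2k-1$ nodes, so $\Cut$ runs in $O(k\log^{2d}n)$ time.

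\subsection{Periodic Rebuilding}\label{sec:rebuild}

\begin{lemma}\label{lem:rebuild}
Let $C\ge1$ and $\tau\ge\log n$. Suppose that a data structure stores $S$ with $O(\tau)$ amortized update time, and that on request it returns an independent set of some size $k$ in $O((k+1)\tau)$ time, where $\E[k]\ge\alpha(S)/C$ over fresh random choices. Then an expected $(2C+1)$-approximation can be maintained in $O(\tau)$ amortized time per update. If the data structure is deterministic, so is the resulting algorithm.
\end{lemma}

\begin{proof}
Keep $I$ in a balanced search tree, and let $u$ count the updates since the last rebuild. On an update, pass it to the data structure, remove the object from $I$ if it is a deleted member of $I$, and increment $u$. If now $u>|I|$, \emph{rebuild}: request an independent set, replace $I$ by it if it is larger than $I$, and set $u\gets0$. Note that only deletions decrease $|I|$.

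\emph{Running time.} A rebuild that returns $k$ objects costs $O((k+1)\tau)$, including the reported changes. At the next rebuild we have $u>|I|\ge k-u$, so more than $k/2$ updates lie in between, and they pay for it. For the last rebuild, $k$ is at most the total number of updates.

\emph{Approximation.} Fix a time just after an update. Let $\alpha=\alpha(S)\ge1$ be the optimum at that time, and let $g=\lfloor\alpha/(2C+1)\rfloor$. There have been at least $\alpha\ge g+1$ updates; consider the last $g+1$ of them. If none triggers a rebuild, then $|I|\ge u\ge g+1>\alpha/(2C+1)$. Otherwise, condition on which of them is the first to do so. This event depends only on random choices made before that rebuild. At most $g$ updates follow it, so the optimum at the rebuild is at least $\alpha-g$, and at most $g$ objects are deleted afterwards. The conditional expectation of $|I|$ is thus at least
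\[
\frac{\alpha-g}{C}-g\ \ge\ \frac{\alpha}{2C+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Apply Lemma~\ref{lem:rebuild} to $\Cut$ with random cuts. Lemma~\ref{lem:random} gives $C=68$, and Fact~\ref{fact:range} gives $\tau=\log^4n$.
\end{proof}

\subsection{Hypercubes}\label{sec:cubes}

The ratio in Lemma~\ref{lem:random} grows faster than $4^d$. To improve it, we sort the cubes into $O(2^d)$ types, so that within one type the cuts can avoid all small cubes.

\paragraph{Types and levels.}
Consecutive numbers of the form $\lambda3^j$, with $\lambda\in\{2,3,4\}$ and $j\in\mathbb Z$, have ratio at most $3/2$. For a cube $s$, let $h=\lambda3^j$ be the smallest such number greater than $|s|$, so that $2h/3\le|s|<h$. Define integers $m_i$ by $m_ih<\ell_i(s)\le(m_i+1)h$. Then $s$ lies in $\prod_i\bigl(m_ih,(m_i+2)h\bigr)$. The \emph{level} of $s$ is $j$, and its \emph{type} is $(\lambda,v)$, where $v_i=m_i\bmod2$. There are $3\cdot2^d$ types.

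Fix a type $(\lambda,v)$. Let $\Gamma_j$ consist of the hyperplanes $\{\xi:\xi_i=m\lambda3^j\}$, over all axes $i$ and integers $m\equiv v_i\pmod2$. This is a grid with cells of side $L_j=2\lambda3^j$, and $\Gamma_{j+1}\subseteq\Gamma_j$ because $3$ is odd. A cube of this type and of level $j$ lies in the interior of a cell of $\Gamma_j$, and has side at least $L_j/3=L_{j-1}$.

\paragraph{Grid cuts.}
Run $\Cut$ on the cubes of the fixed type, with the following rule. Let $j$ satisfy $L_j<w\le L_{j+1}$. If some hyperplane of $\Gamma_{j+1}$ is a cut, use it. Otherwise use a hyperplane of $\Gamma_j$ through a widest gap, which exists since $w>L_j$.

\begin{lemma}\label{lem:grid}
With this rule, the cubes lost at any one node can be pierced by $2^{d+1}$ points.
\end{lemma}

\begin{proof}
The cut belongs to $\Gamma_j$, so it misses all cubes of level at most $j$. A cube of $T$ of level at least $j+2$ has side at least $L_{j+1}\ge w$ and meets the core, so it contains one of the at most $2^d$ corners of the core.

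A cube of level $j+1$ can be lost only if no hyperplane of $\Gamma_{j+1}$ is a cut. In that case the core lies in one closed cell $Q$ of $\Gamma_{j+1}$. The cube meets the core and lies in the interior of some cell, so this cell is $Q$. Its side is at least a third of that of $Q$. It therefore contains one of the $2^d$ points whose coordinates trisect the sides of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Keep one range tree per type. On request, run $\Cut$ with grid cuts on every nonempty type, and return the largest output. If its size is $k$, this takes $O(2^d(k+1)\log^{2d}n)$ time. By~\eqref{eq:lost} and Lemma~\ref{lem:grid}, an independent set has at most $k+2^{d+1}k\le3\cdot2^dk$ cubes of each type. Hence $\alpha(S)\le9\cdot4^dk$. Now apply Lemma~\ref{lem:rebuild} with $C=9\cdot4^d$ and $\tau=2^d\log^{2d}n$.
\end{proof}

\end{document}
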